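\documentclass{amsart}

\usepackage{amsmath, amsthm, amsfonts, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\M}{\mathbb{M}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}

\title{Cuts of causal cones and third-order differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holland and Sparling showed that third-order ordinary differential equations modulo contact transformations are locally the same as three-dimensional causal geometries. We give a short elementary proof. The general solution of the equation is written down directly, as the support function of the curve in which a causal cone meets a fixed surface. The envelope axiom identifies the derivative of this function, and its Wronskian is a triangular determinant. No Lagrangian, Hamiltonian flow or normal form theorem is needed. In the other direction, the axioms follow from the convexity of the difference of two tangent solutions.
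\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the space $\M$ of solutions of an equation
$$y'''=F(x,y,y',y'').$$
With $p=y'$, each solution is a curve in the jet space $J^1$ of triples $(x,y,p)$, on which the contact form $dy-p\,dx$ vanishes. Two solutions are called {\em incident} if these curves meet. The solutions incident with a given one form a cone in $\M$, and these cones are unaffected by contact transformations.

The study of the cones goes back to W\"unschmann \cite{W} and Chern \cite{Chern}. When the W\"unschmann invariant vanishes, they are the light cones of a conformal Lorentzian metric. Frittelli, Kozameh and Newman \cite{FKN} recovered the equation from such a metric by means of a complete integral of the eikonal equation. Holland and Sparling \cite{HS} treated arbitrary equations. They isolated five properties of the cones, called any structure with these properties a {\em causal geometry}, and proved that every causal geometry comes locally from an equation, unique up to contact equivalence.

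Their proof attaches a Lagrangian to the cones, shows that the generators are its null geodesics, and passes by a Legendre transformation to a Hamiltonian spray. A computation of brackets and a normal form based on Darboux's theorem then produce $J^1$. The shortest later argument known to us observes that a nondegenerate field of tangent cones defines an Engel distribution, and appeals to the Engel normal form. See Frelik and Kry\'nski \cite[\S2]{FK}, and \cite{Mit,MR} for the Lorentzian case. That argument concerns only the tangent cones. To obtain the theorem of \cite{HS} from it, one must still verify the axioms for an equation, and identify the generators of a given causal geometry with the characteristics of the distribution.

The proof given here uses the fact that the generators are already part of the data, so that nothing remains to be integrated. Cut the cone with vertex $P$ by a fixed surface with coordinates $(u,v)$, and write the tangent lines of the cut as
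$$u+xv=f(x;P).$$
Then $y=f(x;P)$ is the general solution of the required equation. The function $f$ stays smooth when $P$ crosses the surface, although the cut shrinks to a point. We may therefore test its nondegeneracy on the surface itself, where $f=u+xv$. This is done in Section \ref{Recovering}. The passage from an equation to a geometry, in Section \ref{Causal}, rests on a convexity lemma proved in Section \ref{Equations}. Apart from the smooth dependence of solutions on their initial values, we use only the implicit function theorem and Taylor's formula. The outcome is Theorem 1 of \cite{HS}, with its locality and naturality made explicit.

\begin{theorem}\label{main}
Assigning to an equation the incidence relation on its solutions gives a bijection from contact equivalence classes of germs of third-order equations to isomorphism classes of germs of causal geometries. Moreover, the contact equivalences between two equations correspond bijectively, and compatibly with composition, to the isomorphisms between their causal geometries.
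\end{theorem}

Section \ref{Inverse} deduces the version for fields of tangent cones, which is the form quoted in \cite{Mak}. The characterization of degenerate metrics in the last part of \cite{HS} is a separate result and is not considered.

Several of the ideas are borrowed. Describing a point by a cut of its light cone is the method of Kozameh and Newman \cite{KN}, carried out for three-dimensional metrics in \cite{FIK}. Eliminating the point from a complete integral is the method of \cite{FKN}. Labelling rays by contact elements of a cross-section is standard; see Low \cite{Low} and, for convex cone structures, Hedicke \cite{Hed}. Lemma \ref{convex} is a disconjugacy argument in the manner of de la Vall\'ee Poussin, and Lemma \ref{huygens} is a form of Huygens' principle \cite[\S46]{Arnold}. The double fibration, and the descriptions of the indicatrix and of the tangent planes in Section \ref{Associated}, are in \cite{HS}. Our contribution is to obtain $f$ directly from the axioms. All of these ingredients are proved below where they are used.

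\section{Third-order equations and their solutions}\label{Equations}
All objects are $C^\infty$. We regard $J^2$ as a submanifold of $\PP TJ^1$, the point $(x,y,p,q)$ being the direction of $\partial_x+p\,\partial_y+q\,\partial_p$. An equation is considered near a marked point of $J^2$, where its prolonged solutions form a foliation. A {\em contact equivalence} is a germ of a diffeomorphism of $J^1$ that preserves the contact planes, and whose action on $J^2$ matches the marked points and the foliations.

Write the general solution as $y=f(x;P)$, with $x$ in an open interval $I$ and $P\in\M$. The symbol $df$ always means the differential in $P$ with $x$ held fixed. The map $(x,P)\mapsto(x,f,f_x,f_{xx})$ identifies $I\times\M$ with an open set of $J^2$, so that
\begin{equation}\label{wronskian}
df\wedge df_x\wedge df_{xx}\neq0.
\end{equation}
Conversely, any function satisfying \eqref{wronskian} is locally the general solution of an equation. Indeed, $(x,f,f_x,f_{xx})$ are then coordinates, and $F$ is $f_{xxx}$ expressed in them.

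Let $(x_0,P_0)$ be the marked point. Use the values of $y,y',y''$ at $x_0$ as coordinates on $\M$, and take $\M$ to be a ball about $P_0$. The Jacobian of the map
\begin{equation}\label{mixed}
P\longmapsto\bigl(f(x_1;P),\ f_x(x_1;P),\ f_{xx}(x_2;P)\bigr)
\end{equation}
is the identity when $x_1=x_2=x_0$. Shrink $I$ and $\M$ so that it is within $\frac12$ of the identity in operator norm for all $x_1,x_2\in I$. Since $\M$ is convex, all the maps \eqref{mixed} are then injective.

\begin{lemma}\label{convex}
If $P\neq Q$ are incident, then $h=f(\cdot\,;Q)-f(\cdot\,;P)$ is strictly convex or strictly concave, with $h''\neq0$ throughout $I$. Hence $h$ has just one critical point $x_{PQ}$, vanishes there, and does not change sign.
\end{lemma}

\begin{proof}
Incidence means that $h(x_1)=h'(x_1)=0$ for some $x_1$. If $h''(x_2)=0$, then $P$ and $Q$ have the same image under \eqref{mixed}.
\end{proof}

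\section{Causal geometries}\label{Causal}
\subsection{The axioms}
Following \cite[\S3.1]{HS}, a causal geometry on a three-manifold $\M$ assigns to each point $P$ a cone $N_P\subset\M$ with vertex $P$. The points of $N_P$ are said to be incident with $P$. The following are required locally.
\begin{enumerate}[{\bf {Axiom} 1.}]
\item The set $N_P\setminus\{P\}$ is an embedded surface.
\item A one-parameter family of smooth curves through $P$ rules $N_P$. The member containing $Q\neq P$ is denoted by $N_{PQ}$.
\item If $Q\in N_P\setminus\{P\}$, then $P\in N_Q$ and $N_{PQ}=N_{QP}$.
\item The directions of these curves at $P$ form a regular curve $C_P\subset\PP T_P\M$ without inflection points, the {\em indicatrix}.
\item If $P,Q,R$ are distinct and pairwise incident, then $T_RN_P=T_RN_Q$. This is the {\em envelope axiom}.
\end{enumerate}
We call the curves $N_{PQ}$ {\em rays}. Smooth dependence on $P$ is tacit in \cite{HS}, and has its usual meaning: the curves $C_P$ make up a hypersurface $\SS\subset\PP T\M$ that submerses onto $\M$, and a ray depends smoothly on its initial point and direction. By Axiom 3, the tangent lifts of the rays then foliate $\SS$.

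As in \cite{HS}, we localize near a point together with a ray through it, that is, near a marked point of $\SS$. An {\em isomorphism} is a germ of a diffeomorphism of $\M$ whose action on $\PP T\M$ matches the marked points, the hypersurfaces $\SS$ and the lifted rays.

\subsection{The geometry defined by an equation}\label{Associated}
Given an equation, localized as in Section \ref{Equations}, take as rays the nonempty sets
\begin{equation}\label{rays}
\{P\in\M\mid f(x;P)=y,\ f_x(x;P)=p\},\qquad (x,y,p)\in J^1.
\end{equation}
These are smooth curves, the images of the $q$-lines of $J^2$. They are connected when $I$ and $\M$ are small. Indeed, $|P-P_0|^2$ has second $q$-derivative $2|\partial P/\partial q|^2>0$ at the marked point, and so is convex in $q$ on a coordinate box around it. The union $N_P$ of the rays through $P$ is the set of solutions incident with $P$.

\begin{proposition}\label{forward}
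These cones form a causal geometry. There is a local identification of $J^2$ with $\SS$ under which the prolonged solutions become the indicatrices, and the fibers of $J^2\to J^1$ become the lifted rays.
\end{proposition}

\begin{proof}
There is one ray through $P$ for each $x\in I$. By Lemma \ref{convex}, a point $Q\in N_P\setminus\{P\}$ lies only on the one with $x=x_{PQ}=x_{QP}$. This gives Axioms 2 and 3.

Fix such a point $Q$. For $R$ near $Q$, the implicit function theorem gives a critical point $\xi(R)$ of $f(\cdot\,;R)-f(\cdot\,;P)$, smooth in $R$, with $\xi(Q)=x_{PQ}$. By Lemma \ref{convex}, $R$ lies on $N_P$ exactly when the critical value $f(\xi(R);R)-f(\xi(R);P)$ is zero. The differential of this value at $Q$ is $df(x_{PQ};Q)\neq0$. This proves Axiom 1, and shows that
\begin{equation}\label{plane}
T_QN_P=\ker df(x_{PQ};Q).
\end{equation}

Let $P,Q,R$ be distinct and pairwise incident. By Lemma \ref{convex}, the three solutions can be ordered so that $f_1\le f_2\le f_3$ on $I$. At the point where $f_1$ touches $f_3$, the solution $f_2$ must touch both. Thus $x_{PR}=x_{QR}$, and \eqref{plane} gives Axiom 5.

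Finally, the ray through $P$ with label $x$ is tangent to the vector $c=c(x;P)$ defined by
$$df(c)=0,\qquad df_x(c)=0,\qquad df_{xx}(c)=1.$$
Differentiation in $x$ gives
$$df(c_x)=0,\qquad df_x(c_x)=-1,\qquad df(c_{xx})=1.$$
Hence $c,c_x,c_{xx}$ are linearly independent, which is Axiom 4, and the tangent line of $C_P$ at $[c]$ is $\ker df$. The map $(x,P)\mapsto[c(x;P)]$ is an immersion into $\PP T\M$, and so an embedding after a further shrinking. It is the required identification.
\end{proof}

\section{Recovering the equation}\label{Recovering}
\subsection{Tangent planes of the cones}\label{Planes}
Let a causal geometry now be given. Choose coordinates $(t,u,v)$ on $\M$, centered at the marked point, with $dt\neq0$ on the marked direction. Nearby directions are spanned by vectors $\partial_t+a\,\partial_u+b\,\partial_v$, so $C_P$ is a regular curve in the $(a,b)$-plane. After interchanging $u$ and $v$ if necessary, $b$ is a parameter on it. Axiom 4 says that $d^2a/db^2\neq0$, so the slope $s=-da/db$ is also a parameter. Thus $(t,u,v,s)$ are coordinates on $\SS$, and the functions $a(P,s)$ and $b(P,s)$ satisfy
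\begin{equation}\label{slope}
a_s+s\,b_s=0,\qquad b_s\neq0.
\end{equation}

\begin{lemma}\label{huygens}
Let $R\in N_P\setminus\{P\}$, and let the ray $N_{PR}$ have slope $s$ at $R$. Then $T_RN_P$ meets the plane $dt=0$ in the line $du+s\,dv=0$.
\end{lemma}

\begin{proof}
Let $Q$ be a third point of the ray, close to $R$. Let $s_Q$ be the slope of the ray at $Q$, and put $\tau=t(R)-t(Q)\ne0$. By Taylor's formula, the ray leaving $Q$ with slope $\sigma$ reaches the level $t=t(R)$ at
$$(u,v)=(u,v)(Q)+\tau\,(a,b)(Q,\sigma)+\tau^2E(Q,\sigma,\tau),$$
where $E$ is smooth. As $\sigma$ varies, this point moves in $N_Q\setminus\{Q\}$, and it passes through $R$ at $\sigma=s_Q$. Its velocity there, divided by $\tau$, is
$$a_s(Q,s_Q)\,\partial_u+b_s(Q,s_Q)\,\partial_v+O(\tau).$$
By Axiom 5 this vector lies in the fixed plane $T_RN_P$. Letting $Q\to R$ and using \eqref{slope}, we find that $T_RN_P$ contains the line $dt=du+s\,dv=0$. The plane is different from $dt=0$, since it also contains the direction of the ray.
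\end{proof}

\subsection{The support function}\label{Support}
Near the marked point, each lifted ray crosses $t=0$ at a single point $(0,u_0,v_0,s_0)$, and $(t,u_0,v_0,s_0)$ are coordinates on $\SS$. Put
\begin{equation}\label{labels}
x=s_0,\qquad y=u_0+s_0v_0,\qquad p=v_0.
\end{equation}
Then $(t,x,y,p)$ are again coordinates, and the lifted rays are the curves on which $x,y,p$ are constant. Since $x=s$ on $t=0$, we may also use $(x,P)$ as coordinates on $\SS$. In these coordinates, define $f$ by
$$y=f(x;P).$$

\begin{proposition}\label{backward}
The function $f$ is the general solution of a third-order equation, and the causal geometry of this equation is the given one.
\end{proposition}

\begin{proof}
Fix $P$ and vary $x$. If $t(P)\neq0$, the point $(0,u_0,v_0)$ moves in $N_P\setminus\{P\}$, and the ray joining it to $P$ has slope $x$ there. So Lemma \ref{huygens} gives $\partial_xu_0+x\,\partial_xv_0=0$. The same holds if $t(P)=0$, because the point is then stationary. Differentiating $f=u_0+xv_0$, we obtain
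\begin{equation}\label{contact}
f_x=p.
\end{equation}

On $t=0$ we have $f=u+xv$, $f_x=v$ and $f_{xx}=0$. By \eqref{contact}, the function $f_x(x;\cdot)$ is constant along each ray with label $x$. On $t=0$ such a ray has velocity $\partial_t+a\,\partial_u+b\,\partial_v$ with $s=x$. Hence $f_{xt}=-b(P,x)$ there, and so $f_{xxt}=-b_s$. It follows that on $t=0$
$$df\wedge df_x\wedge df_{xx}=(du+x\,dv)\wedge dv\wedge(-b_s\,dt)\neq0.$$
Thus \eqref{wronskian} holds near the marked point, and $f$ is the general solution of an equation. By \eqref{contact}, the rays \eqref{rays} of this equation are the curves on which $x,y,p$ are constant. These are the given rays.
\end{proof}

For example, suppose that the rays are straight lines and that $a,b$ depend only on $s$. Then \eqref{labels} gives $f=u+xv+tH(x)$, where $H(s)=-a-sb$, and the equation is $y'''=(H'''(x)/H''(x))\,y''$.

\subsection{Equivalences}
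By Proposition \ref{forward}, the four-manifold $J^2=\SS$ of an equation has two fibrations
$$J^1\longleftarrow\SS\longrightarrow\M,$$
whose fibers are respectively the lifted rays and the prolonged solutions. Given two equations, we show that their contact equivalences, and the isomorphisms of their causal geometries, are both the same thing as germs of diffeomorphisms $\Phi:\SS\to\SS'$ at the marked points that preserve the two fibrations.

A contact equivalence induces such a $\Phi$, since it covers a map of $J^1$ and preserves the solutions. So does an isomorphism, since it covers a map of $\M$ and preserves the rays.

Conversely, such a $\Phi$ descends to local diffeomorphisms $\psi$ of $J^1$ and $\phi$ of $\M$. A point $z\in\SS$, viewed as a direction in $\M$, is the projection of the tangent at $z$ to the lifted ray. Viewed as a direction in $J^1$, it is the projection of the tangent at $z$ to the prolonged solution. Since $\Phi$ preserves both tangents, it is the action on directions of $\phi$, and also of $\psi$. Hence $\phi$ is an isomorphism. The directions $\partial_x+p\,\partial_y+q\,\partial_p$, for $q$ in any interval, span the contact plane. So $\psi$ preserves the contact planes, and is a contact equivalence.

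The correspondence $\psi\leftrightarrow\Phi\leftrightarrow\phi$ is bijective and respects composition. In particular, the map on classes in Theorem \ref{main} is well defined and injective. It is surjective by Proposition \ref{backward}, and the theorem is proved.\qed

\section{The inverse problem for the indicatrix}\label{Inverse}
A causal structure is often specified by its indicatrices alone \cite{Mak,FK}. The function $f$ also shows that this makes no difference. Since the rays must now be found, we use one classical fact, which played no part in Theorem \ref{main}. For smooth $G$ and $g$, the Cauchy problem
$$f_t=G(t,z,\nabla_zf),\qquad f(0,z)=g(z)$$
has a unique germ of a smooth solution at any point $(0,z_0)$ for which $G$ is defined near $(0,z_0,\nabla g(z_0))$; see \cite[Chapter II]{CH}.

\begin{theorem}
Let $\SS\subset\PP T\M$ be a hypersurface that submerses onto $\M$, and whose fibers have no inflection points. Near each of its points, $\SS$ is the indicatrix bundle of exactly one causal geometry.
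\end{theorem}

\begin{proof}
The coordinates of Section \ref{Planes} depend only on $\SS$. Put $H(P,s)=-a-sb$ and $\theta=du+s\,dv+H\,dt$. By \eqref{slope},
$$\theta_s=dv-b\,dt,\qquad\theta_{ss}=-b_s\,dt,$$
and $\ker\theta$ is the tangent line of $C_P$ at the point with slope $s$. Consider the Cauchy problem, in the variables $t$ and $z=(x,u,v)$,
\begin{equation}\label{cauchy}
f_t=f_u\,H(P,f_v/f_u),\qquad f|_{t=0}=u+xv.
\end{equation}
The differential equation says that $df=f_u\,\theta$ with $s=f_v/f_u$.

Suppose that $\SS$ comes from a causal geometry, and let $f$ be as in Section \ref{Support}. We saw in the proof of Proposition \ref{forward} that $\ker df$ is tangent to $C_P$. So $f$ solves \eqref{cauchy}. Therefore $\SS$ determines $f$, and hence the rays.

Conversely, let $f$ solve \eqref{cauchy}. On $t=0$ we have $df=\theta$ with $s=x$, so \eqref{wronskian} holds, and Proposition \ref{forward} provides a causal geometry. Near the marked point $\partial s/\partial x\neq0$, so $df$ and $df_x$ have the same span as $\theta$ and $\theta_s$. Their common kernel is spanned by $\partial_t+a\,\partial_u+b\,\partial_v$. Thus the indicatrix bundle is $\SS$.
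\end{proof}

\end{document}
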